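\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ov}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Precise large deviations by counting blocks]
{Precise large deviations for regularly varying sequences by counting blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the precise large deviation principle of
Mikosch and Wintenberger for stationary regularly varying sequences. The upper
bound comes from covering the time axis by overlapping blocks, the lower bound
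from counting disjoint blocks. Neither Jakubowski's telescoping argument nor
the tail process is used. The proof works under weaker rate conditions and
also yields the existence of the limiting constant. The original statement
controls only the right tail of the truncated sums, although its proof needs
both tails. We assume both and show by an iid example that this correction is
necessary.
\end{abstract}

\maketitle

\section{Introduction}
This note is concerned with the tail of the random walk
$S_n=X_1+\cdots+X_n$ whose steps form a strictly stationary, regularly varying
sequence $(X_t)$ with generic element $X$. A {\em precise large deviation
principle} in the regions $\Lambda_n\subset(0,\infty)$ is a relation
\begin{equation}\label{eq:ld}
\lim_{n\to\infty}\sup_{x\in\Lambda_n}
\Big|\frac{\P(S_n>x)}{n\,\P(|X|>x)}-b_+\Big|=0
\end{equation}
for some constant $b_+\ge0$. For suitably centered iid steps, such results go
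back to Heyde \cite{heyde}, A.V. Nagaev \cite{nagaev69} and S.V. Nagaev
\cite{nagaev79}. They have a simple explanation: the sum is large because one
of its $n$ steps is large.

Under dependence, large steps arrive in clusters. After work of Davis and
Hsing \cite{dh} and Jakubowski \cite{jak93,jak97} on tail indices $\alpha<2$,
Mikosch and Wintenberger \cite[Theorem~3.1]{mw13} gave general conditions for
\eqref{eq:ld} which apply to every $\alpha>0$. Following Jakubowski, they
compare $\P(S_n>x)$ with
\begin{equation}\label{eq:diff}
n\,\big(\P(S_{k+1}>x)-\P(S_k>x)\big).
\end{equation}
They truncate all three sums, apply Lemma~3.2 of \cite{jak97}, and estimate the
limit measures of regular variation on the sets produced by the truncation.
Since the two terms in \eqref{eq:diff} nearly cancel, the thresholds have to
be controlled up to a relative error $o(1/k)$. Later work treats general
functionals of the path and expresses the limit through the tail process of
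Basrak and Segers \cite{bs}. It relies either on telescoping sums, as in
Mikosch and Wintenberger \cite{mw16} and Buritic\'a et al.\ \cite{bmw}, or on
the convergence of clusters in a sequence space, as in Kulik and Soulier
\cite{ks} and Freitas et al.\ \cite{ffmt}. To get a result for sums in this
way one must still remove the truncation from the limit.

We return to the explanation given for iid steps, with a block in the role of a
step. We compare $\P(S_n>x)$ with the single term
\[
\frac nm\,\P(S_m>x),
\]
where the block length $m$ does not depend on $n$ and is much larger than the
cluster length $k$. If $S_n$ is large, some block in an overlapping cover of
$\{1,\ldots,n\}$ contains the whole cluster and has a large sum. Conversely, a
block whose large sum is not due to its first or last $k$ terms contains the
whole cluster, and then $S_n$ is large. The proof consists of taking
expectations in these two statements. There is no cancellation, and regular
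variation is applied only to the untruncated variables $|X|$, $S_k$ and $S_m$.

The truncation and the hypotheses are taken from \cite{mw13}. Long blocks with
short margins are Bernstein's device \cite{bernstein} and are standard in
extreme value theory; see Leadbetter et al.\ \cite{llr}, and Chen and Kulik
\cite{ck} for clusters at the boundary of a block. The point particular to our
argument is the way the margins are handled. Usually one discards the event
that a margin contains an exceedance of the truncation level $\delta x$; see
e.g.\ the proof of Proposition~2.9 in \cite{ffmt}. Here this would give a
relative error of order $k\delta^{-\alpha}/m$, which is not small if
$\alpha\ge1$, because $m\delta$ has to be small. We discard only the event that
the {\em sum} over a margin exceeds $x/2$. This gives an error of order $k/m$,
whatever the value of $\delta$.

Section~\ref{sec:prel} recalls the two standing conditions.
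Section~\ref{sec:main} contains the theorem, its proof and an extension. The
example in Section~\ref{sec:exam} shows that the condition on the truncated
sums in \cite{mw13} has to be read as a two-sided one. Numbered items of
\cite{mw13} refer to the arXiv version.

\section{Preliminaries}\label{sec:prel}
\subsection{Regular variation}
Write $G(x)=\P(|X|>x)$. The real-valued stationary sequence $(X_t)$ satisfies
condition ${\bf RV}_\alpha$, $\alpha>0$, if for every $m\ge1$ the measures
$\P(x^{-1}(X_1,\ldots,X_m)\in\cdot\,)/G(x)$ converge vaguely on
$\ov\R^m\setminus\{{\bf0}\}$, as $x\to\infty$, to a non-null Radon measure
$\mu_m$ with $\mu_m(t\,\cdot)=t^{-\alpha}\mu_m(\cdot)$, $t>0$; see Resnick
\cite{resnick} for equivalent forms. In particular,
$G(tx)/G(x)\to t^{-\alpha}$. By homogeneity, $\mu_m$ does not charge the
hyperplane $y_1+\cdots+y_m=1$. Hence the finite limits
$b_+(m)=\lim_{x\to\infty}\P(S_m>x)/G(x)$ exist, and
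\begin{equation}\label{eq:rv}
\lim_{x\to\infty}\frac{\P(S_m>tx)}{G(x)}=t^{-\alpha}\,b_+(m),
\qquad t>0,\ m\ge1.
\end{equation}

\subsection{Anti-clustering condition}
Let $\delta_k\downarrow0$ be positive numbers and $\Lambda_n\subset(0,\infty)$
non-empty sets such that $b_n=\inf\Lambda_n\to\infty$ and $n\,G(b_n)\to0$.
Condition ${\bf AC}_\alpha$ of \cite{mw13} requires that
\[
\gamma_k=\limsup_{n\to\infty}\sup_{x\in\Lambda_n}\delta_k^{-\alpha}
\sum_{j=k}^n\P(|X_j|>\delta_kx\mid|X_0|>\delta_kx)
\]
tends to zero as $k\to\infty$. As $G(\delta_kx)/G(x)\to\delta_k^{-\alpha}$ for
fixed $k$, we also have
\begin{equation}\label{eq:ac}
\gamma_k=\limsup_{n\to\infty}\sup_{x\in\Lambda_n}\frac1{G(x)}
\sum_{j=k}^n\P(|X_0|>\delta_kx,\,|X_j|>\delta_kx).
\end{equation}

\section{Main result}\label{sec:main}
Given positive numbers $\vep_k$, we measure the contribution of the small steps
by
\[
r_k^\pm=\limsup_{n\to\infty}\sup_{x\in\Lambda_n}
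\frac{\P(\pm\ov S_n>\vep_kx)}{n\,G(x)},
\qquad\text{where}\quad
\ov S_n=\sum_{i=1}^nX_i\1_{\{|X_i|\le\delta_kx\}}.
\]
Relation \eqref{eq:ld} says that $L=U=b_+$, where
\[
L=\liminf_{n\to\infty}\inf_{x\in\Lambda_n}\frac{\P(S_n>x)}{n\,G(x)},\qquad
U=\limsup_{n\to\infty}\sup_{x\in\Lambda_n}\frac{\P(S_n>x)}{n\,G(x)}.
\]

\begin{theorem}\label{th:main}
Let $(X_t)$ be a real-valued stationary sequence, let $\vep_k\to0$, and suppose
that
\begin{enumerate}
\item ${\bf RV}_\alpha$ holds for some $\alpha>0$,
\item ${\bf AC}_\alpha$ holds for the sets $(\Lambda_n)$ with
$\delta_k=o(k^{-2})$,
\item $b_+(k+1)-b_+(k)$ converges to a number $b_+$ as $k\to\infty$.
\end{enumerate}
Then $r_k^+\to0$ implies $U\le b_+$, and $r_k^-\to0$ implies $L\ge b_+$. In
particular, the precise large deviation principle \eqref{eq:ld} holds if
\begin{enumerate}
\setcounter{enumi}{3}
\item $r_k^+\to0$ and $r_k^-\to0$ as $k\to\infty$.
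\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
This is Theorem~3.1 of \cite{mw13} with two changes. First, the restrictions
$\vep_k=o(k^{-1})$ and $(k+1)\delta_k\le\vep_k$ are dropped. Second, condition
(3.1) of \cite{mw13} displays only $r_k^+\to0$. The proof there needs
$r_k^-\to0$ as well: the probability $\P(-\ov S_n>\vep_kx)$ is part of the term
$A_2$ in the lower bound, whose estimation is omitted as analogous to the upper
bound. Without $r_k^-\to0$ the assertion \eqref{eq:ld} is false, even for
centered iid steps; see Section~\ref{sec:exam}.
\end{remark}

\begin{remark}
For $\alpha<1$, condition (4) can be omitted altogether. Markov's inequality
and Karamata's theorem (see Bingham et al.\ \cite{bgt}) give
$r_k^\pm\le\alpha(1-\alpha)^{-1}\delta_k^{1-\alpha}/\vep_k$, and we are free to
take $\vep_k=\delta_k^{(1-\alpha)/2}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
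Fix $x>0$ and integers $n\ge m>2k$ such that $\eta=\vep_k+m\delta_k<1$. A
{\em block} is a set $I$ of $m$ consecutive indices in $\{1,\ldots,n\}$, and
$S(I)=\sum_{i\in I}X_i$. An index $i\in\{1,\ldots,n\}$ is {\em large} if
$|X_i|>\delta_kx$. Since $S_n-\ov S_n$ is the sum over the large indices,
\begin{equation}\label{eq:block}
|S_n-\ov S_n-S(I)|\le m\delta_kx
\qquad\text{if the block $I$ contains all large indices.}
\end{equation}
Let $N$ be the number of large indices $i$ for which there is a large index
$j\ge i+k$. Thus $N=0$ means that any two large indices differ by less than
$k$. By stationarity,
\begin{equation}\label{eq:N}
\E N\le n\sum_{j=k}^n\P(|X_0|>\delta_kx,\,|X_j|>\delta_kx).
\end{equation}

\smallskip\noindent
{\em The upper bound.} Take the $\lceil n/(m-k)\rceil$ intervals $(a,a+m]$ with
$a=0,\,m-k,\,2(m-k),\ldots$ and $a<n$, and shift those reaching beyond $n$ back
so that they end at $n$. These blocks cover $\{1,\ldots,n\}$ and consecutive
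ones share at least $k$ indices. So if $N=0$, one of them, say $I$, contains
all large indices. If also $S_n>x$ and $\ov S_n\le\vep_kx$, then
$S(I)>(1-\eta)x$ by \eqref{eq:block}. Therefore
\begin{equation}\label{eq:up}
\P(S_n>x)\le\Big\lceil\frac n{m-k}\Big\rceil\,\P(S_m>(1-\eta)x)
+\E N+\P(\ov S_n>\vep_kx).
\end{equation}

\smallskip\noindent
{\em The lower bound.} The first $k$ and the last $k$ indices of a block are
its two {\em margins}, and the rest is its {\em middle}. Call a block $I$
{\em heavy} if $S(I)>(1+\eta)x$ and the sum over each margin is at most $x/2$.
The sum over the middle of a heavy block exceeds $\eta x\ge m\delta_kx$, so the
middle contains a large index. Fix $\lfloor n/m\rfloor$ disjoint blocks and let
$H$ be the number of heavy ones among them. We claim that
\begin{equation}\label{eq:H}
H\le\1_{\{S_n>x\}}+\1_{\{-\ov S_n>\vep_kx\}}+2N.
\end{equation}
The middles are more than $k$ apart, so every heavy block but the last contains
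an index counted by $N$. Thus $H\le N+1$, which gives \eqref{eq:H} unless $N=0$
and $H=1$. In that case all large indices lie within distance $k$ of the middle
of the heavy block, hence inside that block. Then
$S_n-\ov S_n>(1+\vep_k)x$ by \eqref{eq:block}, and one of the two indicators
equals $1$. This proves \eqref{eq:H}. Taking expectations, we get
\begin{equation}\label{eq:low}
\begin{split}
\P(S_n>x)\ge{}&\Big\lfloor\frac nm\Big\rfloor
\Big(\P(S_m>(1+\eta)x)-2\,\P(S_k>x/2)\Big)\\
&-2\,\E N-\P(-\ov S_n>\vep_kx).
\end{split}
\end{equation}

\smallskip\noindent
{\em Passage to the limit.} Divide \eqref{eq:up} and \eqref{eq:low} by
$n\,G(x)$ and let $n\to\infty$ with $k$ and $m$ fixed. Since
$\inf\Lambda_n\to\infty$, the limit \eqref{eq:rv} is uniform for
$x\in\Lambda_n$. Together with \eqref{eq:N} and \eqref{eq:ac} it yields
\begin{align}
U&\le(1-\eta)^{-\alpha}\,\frac{b_+(m)}{m-k}+\gamma_k+r_k^+,\label{eq:U}\\
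L&\ge(1+\eta)^{-\alpha}\,\frac{b_+(m)}m-2^{1+\alpha}\,\frac{b_+(k)}m
-2\gamma_k-r_k^-.\label{eq:L}
\end{align}
Now take $m=k^2$ and let $k\to\infty$. By (2), $\eta\to0$ and $\gamma_k\to0$.
By (3) and Ces\`aro averaging, $b_+(m)/m\to b_+$ and $b_+(k)/m\to0$. Both
assertions follow.
\end{proof}

The choice $m=k^2$ was made for convenience only. With a different choice, the
same two inequalities give a stronger result. It is not needed for
Theorem~\ref{th:main}.

\begin{corollary}
Suppose that ${\bf RV}_\alpha$ holds, that ${\bf AC}_\alpha$ holds with
$\delta_k=o(k^{-1})$, and that $r_k^\pm\to0$ for some $\vep_k\to0$. Then
$b_+(m)/m$ converges to a finite limit $b_+$, and \eqref{eq:ld} holds with this
constant.
\end{corollary}

\begin{proof}
Put $\theta_m=\sup_{j\ge\sqrt m}j\delta_j$, so that $\theta_m\to0$, and
$k=k(m)=\lceil\max(\sqrt m,\,m\sqrt{\theta_m})\rceil$. As $m\to\infty$ we have
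$k\to\infty$, $k/m\to0$ and $m\delta_k\le m\theta_m/k\le\sqrt{\theta_m}$, hence
$\eta\to0$. Inequality \eqref{eq:U} for one large $m$ shows that
$0\le L\le U<\infty$. With $u_m=b_+(m)/m$, \eqref{eq:U} and \eqref{eq:L} become
\[
U\le(1+o(1))\,u_m+o(1),\qquad u_m\le L+o(1)\,u_{k(m)}+o(1).
\]
For large $m$ we thus have $k(m)<m$ and $u_m\le L+1+u_{k(m)}/2$, so $(u_m)$ is
bounded by induction. It follows that
$\limsup_m u_m\le L\le U\le\liminf_m u_m$.
\end{proof}

\section{An example}\label{sec:exam}
We construct a centered iid sequence which satisfies conditions (1)--(3) of
Theorem~\ref{th:main} and $r_k^+=0$ for all choices of $(\delta_k)$ and
$(\vep_k)$ allowed in \cite{mw13}, but not \eqref{eq:ld}. This justifies the
last sentence of Remark~\ref{rem:compare}.

Let $\P(Y>y)=\ex/(y\log^2y)$ for $y\ge\ex$, so that $\E Y=2\ex$, and let
$(X_t)$ be iid copies of $X=Y-2\ex$. Then $X$ is centered and bounded below,
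and $G(y)\sim\ex/(y\log^2y)$. Condition ${\bf RV}_1$ holds with limit measures
concentrated on the positive half-axes. Hence $b_+(k)=k$ and $b_+=1$. For
$n\ge2$ put
\[
\Lambda_n=\{x_n\},\qquad x_n=n/(\log n)^{3/2}.
\]
Then $n\,G(x_n)\sim\ex/\sqrt{\log n}\to0$, and by independence $\gamma_k=0$ for
every $k$.

Integration by parts gives, as $y\to\infty$,
\[
\E X\1_{\{|X|\le y\}}=-\E X\1_{\{|X|>y\}}\sim-\frac{\ex}{\log y},\qquad
\E X^2\1_{\{|X|\le y\}}\sim y^2G(y).
\]
Fix $c>0$ and set $T_n(c)=\sum_{i=1}^nX_i\1_{\{|X_i|\le cx_n\}}$. We have
$\E T_n(c)\sim-\ex\,n/\log n$ and
$\operatorname{var}(T_n(c))=O(n\,x_n^2\,G(x_n))$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\frac{\P(T_n(c)>0)}{n\,G(x_n)}
=O\Big(\frac{x_n^2\log^2n}{n^2}\Big)=O\Big(\frac1{\log n}\Big).
\end{equation}
Taking $c=\delta_k$ shows that $r_k^+=0$ for any $\vep_k>0$. On the other hand,
\[
\P(S_n>x_n)\le n\,G(cx_n)+\P(T_n(c)>0),
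\]
so \eqref{eq:cheb} gives $U\le1/c$ for every $c>0$. Thus $U=0$ while $b_+=1$,
and \eqref{eq:ld} fails.

\end{document}
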